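\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\mcd{{\mathcal D}}
\def\mce{{\mathcal E}}
\def\mci{{\mathcal I}}
\def\mcj{{\mathcal J}}
\def\mcm{{\mathcal M}}
\def\mco{{\mathcal O}}
\def\mcp{{\mathcal P}}
\def\mbr{{\mathbb R}}
\def\hg{{\widehat g}}
\def\eps{\epsilon}
\def\la{\lambda}
\def\p{\partial}
\def\ha{\tfrac12}
\def\bra{\langle}
\def\cet{\rangle}
\DeclareMathOperator{\ein}{Ein}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Vacuum space-times and the scattering of light by light]{Determination of vacuum space-times from the scattering of light by light}
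\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lassas, Uhlmann and Wang that measurements for the Einstein-Maxwell equations near a freely falling observer determine a vacuum space-time in the observer's causal diamond. We let three electromagnetic beams meet and observe the electromagnetic wave which their gravitational coupling sends back. For one choice of polarization its amplitude has a closed form that never vanishes. The isometry is then constructed directly from the first intersection points of pairs of light rays.
\end{abstract}

\maketitle

%==================================%
\section{Introduction}
This paper concerns the inverse problem for the Einstein-Maxwell equations solved by Lassas, Uhlmann and Wang in \cite{LUW}. Their work builds on the method of Kurylev, Lassas and Uhlmann \cite{KLU}, in which the nonlinear interaction of small waves serves as a source in the unknown part of the space-time. See \cite{KLOU, UW} for the Einstein equations with other sources. The proof in \cite{LUW} uses four conormal waves and the calculus of paired Lagrangian distributions. The principal symbol of the interaction is shown to be generically non-zero by a long calculation for five sets of polarizations. The detection of singularities in Fermi coordinates, the treatment of cut points and the reconstruction of the metric are taken from the earlier papers. It was later found, for other equations, that three waves are enough \cite{CLOP} and that Gaussian beams can replace conormal waves \cite{FO}. The work closest to ours in method is that of Feizmohammadi, Lassas and Oksanen \cite{FLO}. For scalar equations they obtain a three-to-one scattering relation from Gaussian beams, reduce it to the earliest light observation sets, and apply \cite{KLU}.

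Here we give a complete proof of the theorem of \cite{LUW} with three beams. From the literature we take only the local theory of wave equations, the existence of Gaussian beams and textbook causality theory. We begin with the model and the statement.

\subsection{The Einstein-Maxwell equations with a current}
Let $(M,\hg)$ be a smooth, $4$ dimensional, globally hyperbolic space-time of signature $(-,+,+,+)$ with $\ric(\hg)=0$. We write $M=\mbr\times\mcm$ with $\hg=-\beta\,dt^2+\kappa$, where the level sets of $t$ are Cauchy surfaces, and put $M(T_0)=\{t<T_0\}$. Vector fields are split accordingly as $J=(J^0,\bar J)$. Given a compactly supported $\bar J$, the model of \cite{LUW} for the metric $g$, the potential $\phi$ and the charge $J^0$ is
\begin{equation}\label{full}
\ein(g)=T_{em}-\ha\phi(J)g,\qquad \delta_gd\phi=J^\flat,\qquad \dive_gJ=0\qquad\text{in }M(T_0),
\end{equation}
with $(g,\phi,J^0)=(\hg,0,0)$ outside the causal future of $\supp\bar J$. Here $\delta_g$ is the codifferential and, for $F=d\phi$,
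\[
T_{em,\alpha\beta}=F_{\alpha\mu}F_\beta{}^\mu-\tfrac14g_{\alpha\beta}F_{\mu\nu}F^{\mu\nu}.
\]

Solutions are considered up to diffeomorphism and gauge, and are represented in wave and Lorenz gauge. Let $\nabla$ be the connection of $\hg$, let $H^\nu=g^{\alpha\beta}(\Gamma(g)-\Gamma(\hg))^\nu_{\alpha\beta}$, and let
$\ric_{\hg}(g)_{\alpha\beta}=\ric(g)_{\alpha\beta}-\ha(g_{\alpha\nu}\nabla_\beta H^\nu+g_{\beta\nu}\nabla_\alpha H^\nu)$.
In the gauge $H=0$, $\delta_g\phi=0$, the system becomes
\begin{equation}\label{reduced}
\begin{gathered}
\ric_{\hg}(g)=T_{em}+\ha\phi(J)g,\qquad \delta_gd\phi=J^\flat,\\
g^{\alpha\beta}\nabla_\alpha\phi_\beta=0,\qquad \dive_gJ=0,
\end{gathered}
\end{equation}
with the same support condition.

\subsection{The inverse problem and the main result}
Let $\mu:[-1,1]\to M$ be a future pointing time-like geodesic with $p=\mu(-1)\in\{t=0\}$. Fix $-1<s_-<s_+<1$ and put
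\[
p_\pm=\mu(s_\pm),\qquad D=I^+(p_-)\cap I^-(p_+).
\]
Let $V\subset\{0<t<T_0\}$ be a relatively compact open neighborhood of $\mu([s_-,s_+])$. Complete $\dot\mu(-1)$ to a basis at $p$. For $g$ near $\hg$, let $\mu_g$ be the $g$-geodesic with the initial data of $\mu$, and let $Z_1,Z_2,Z_3$ be the parallel translates of the other basis vectors along $\mu_g$. Observations are made in the Fermi coordinates
\[
\Phi_g(z)=\exp^g_{\mu_g(z^0)}\Big(\sum_{j=1}^3z^jZ_j\Big),\qquad \Phi_g:\widetilde V\to V^g\subset V,
\]
where $\widetilde V$ is the product of $(-1,1)$ and a small neighborhood of $0\in\mbr^3$. Call a solution $(g,\phi,J)$ \emph{admissible} if it is $C^4$, $\supp\bar J$ is a compact subset of $V^g$, and $\|\bar J\|_{C^4}<\delta$. The data set is
\[
\mcd(\delta)=\{(\Phi_g^*g,\Phi_g^*\phi,\Phi_g^*J):\ (g,\phi,J)\text{ is an admissible solution}\}.
\]

The theorem of \cite{LUW} assumes that the system is \emph{well-posed on} $\mcd(\delta)$ for some small $\delta$. We spell out this hypothesis, in the sense of \cite[Section 2]{LUW}. Let
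$E^k=\bigcap_{j=0}^kC^j([0,T_0];H^{k-j}(\mcm))$.
\begin{enumerate}
\item[(W1)] Up to the gauge of $\phi$, the data are those of the admissible solutions of \eqref{reduced}.
\item[(W2)] For these solutions, $(g-\hg,\phi)$ is supported in a fixed compact subset of $[0,T_0]\times\mcm$ and lies in a small ball of $E^4$.
\end{enumerate}
Objects belonging to a second space-time will carry a prime.

\begin{theorem}\label{main}
Let $(M,\hg)$ and $(M',\hg')$ be $4$ dimensional globally hyperbolic vacuum space-times with observers $\mu$, $\mu'$ as above. Suppose that, for some small $\delta$, the Einstein-Maxwell systems are well-posed on $\mcd(\delta)$ and $\mcd'(\delta)$. If $\mcd(\delta)=\mcd'(\delta)$, then there is a diffeomorphism $\Psi:D\to D'$ with $\Psi^*\hg'=\hg$.
\end{theorem}

This is \cite[Theorem 1.1]{LUW}, where it is also assumed that $M=M'$ is simply connected.

\begin{remark}
For small $\delta$, (W2) is the usual small data theory of quasilinear wave equations \cite{HKM}, \cite[Appendix III]{Cb}. Condition (W1) needs a comment. The right hand side of the Einstein equation in \eqref{full} has divergence $\iota_JF-\ha d(\phi(J))$, and conservation of charge does not make this vanish. So \eqref{full} is overdetermined, and the passage from \eqref{reduced} back to \eqref{full} in \cite[Lemma 2.2]{LUW} is not available for a general current. One should therefore read (W1) as the definition of the data, which is how they are used in \cite{LUW} from Section 3 on. With this reading the well-posedness hypothesis holds for all small $\delta$. If one keeps \eqref{full} and regards (W1) as an assumption, the proof below is unchanged. It never returns from \eqref{reduced} to \eqref{full}. Nor does it exploit the force term, since each of our currents lies where the fields of the others are negligible.
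\end{remark}

The proof has three ingredients. First, one integration by parts expresses the cubic term of the electromagnetic response as an integral of two stress-energy tensors coupled by a linearized gravitational field. The Fermi coordinates only produce an error supported on the currents. Second, we test this integral with three outgoing beams and one returning beam. Their covectors span a hyperplane at the meeting point, and we polarize all four along its normal. The leading coefficient is then
\[
-2m_1m_2m_3\,(m_1^{-2}+m_2^{-2}+m_3^{-2}),
\]
where the $m_j$ are the non-zero inner products of the outgoing covectors. Third, we describe a point as the \emph{first} intersection of two outgoing rays and observe it along the boundary of its future. The three rays then meet only once, so conjugate points and cut points need no treatment.

The use of four beams to detect an intersection follows \cite{FO, FLO}. The effect we observe is the gravitational scattering of light by light, whose flat space amplitudes are known in physics \cite{BBG, BEM}. Labelling a point by its earliest observations, and fixing the conformal factor by Ricci flatness, are ideas from \cite{KLU}; related arguments appear in \cite{EH, HU}. We prove all that we need of them. Unlike \cite{LUW}, we read the returning signal in the electromagnetic entry of the data, and we do not reprove the further results of that paper on the generation of gravitational waves.

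Section \ref{seclin} extracts the cubic term from the data. Section \ref{secbeam} constructs the beams, and Section \ref{secint} computes their interaction. Theorem \ref{main} is proved in Section \ref{secinv}.

%==================================%
\section{Linearization of the equations and of the data}\label{seclin}

\subsection{Notations}
From now on the hypotheses of Theorem \ref{main} are in force. They are symmetric in the two space-times. The datum with zero current gives $\Phi_{\hg}^*\hg=\Phi_{\hg'}^*\hg'$. Choose a ball $B$ centered at $0$ with $\Omega=(-1,1)\times B\subset\widetilde V$. Using $\Phi_{\hg}$ and $\Phi_{\hg'}$, we regard $\Omega$ as a subset of both space-times. On it $\hg=\hg'$ and $\mu=\mu'$.

We work in the slab $N=[0,T_0]\times\mcm$, which meets the causal future and past of a compact set in compact sets. We write $\bra\cdot,\cdot\cet$ for the full contraction of tensors with $\hg$, extended complex bilinearly, and $dv$ for the volume element of $\hg$. The operator $\square=d\delta_{\hg}+\delta_{\hg}d$ on forms, and twice the linearization of $\ric_{\hg}$ at $\hg$, which we call $\mcp$, both have principal part $-\nabla^\alpha\nabla_\alpha$. A solution is \emph{retarded} if it vanishes near $t=0$, and \emph{advanced} if it vanishes near $t=T_0$.

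A \emph{test current} is a vector field $\mcj$ with $\mcj^\flat=\delta_{\hg}\omega$, where $\omega$ is a smooth two form with compact support in $\Omega$. When we say that $\mcj$ is supported in a set, we require this of $\omega$. Test currents are divergence free, and for every one form $\phi$,
\begin{equation}\label{pair}
\int\phi(\mcj)\,dv=\ha\int\bra d\phi,\omega\cet\,dv .
\end{equation}
Given test currents $\mcj$ and $\mcj_0$, let $A$ be the retarded solution of $\square A=\mcj^\flat$ and $A_0$ the advanced solution of $\square A_0=\mcj_0^\flat$. Both are coclosed, because $\delta_{\hg}$ commutes with $\square$. Hence $F=dA$ and $F_0=dA_0$ solve the Maxwell equations with currents $\mcj$ and $\mcj_0$. For two forms $F,G$ put
\[
T(F,G)_{\alpha\beta}=F_{\alpha\mu}G_\beta{}^\mu+G_{\alpha\mu}F_\beta{}^\mu-\ha\bra F,G\cet\,\hg_{\alpha\beta}.
\]
We define the retarded field $h$ and the number $Q$ by
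\begin{equation}\label{defQ}
\mcp h=T(F,F)+A(\mcj)\,\hg,\qquad Q(\mcj,\mcj_0)=\int_N\bra h,T(F,F_0)\cet\,dv .
\end{equation}
Thus $Q$ is cubic in $\mcj$ and linear in $\mcj_0$.

\subsection{The cubic term}
Put $u=g-\hg$. After subtracting $d(g^{\alpha\beta}\nabla_\alpha\phi_\beta)$ from the Maxwell equation, we can write the field equations in \eqref{reduced} as
\begin{equation}\label{wave}
-g^{\alpha\beta}\nabla_\alpha\nabla_\beta u+L_1u=2T_{em}+\phi(J)g,\qquad
-g^{\alpha\beta}\nabla_\alpha\nabla_\beta\phi+L_2\phi=J^\flat .
\end{equation}
Here $L_1,L_2$ are first order operators whose coefficients are smooth functions of $(x,u,\nabla u)$. By (W2), the linear energy estimates \cite{HKM} give, uniformly for admissible solutions and $k=1,3$,
\begin{equation}\label{energy}
\|\phi\|_{E^k}\le C\|J\|_{C^{k-1}},\qquad \|u\|_{E^k}\le C\|2T_{em}+\phi(J)g\|_{E^{k-1}}.
\end{equation}
For a fixed compact support, $E^2$ is an algebra and $E^{k+2}$ embeds compactly in $C^k$.

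\begin{lemma}\label{cubic}
Let $(g,\phi,J)$ be admissible solutions of \eqref{reduced} depending on $\eps\to0$. Suppose that $J/\eps$ is bounded in $C^2$ and tends uniformly to a test current $\mcj$. Then $\phi/\eps\to A$ and $u/\eps^2\to h$ in $C^1$, and for every test current $\mcj_0$,
\begin{equation}\label{identity}
\int\phi(\mcj_0)\,dv-\int A_0(J)\,dv_g=\ha\eps^3Q(\mcj,\mcj_0)+o(\eps^3).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{energy}, first $\phi/\eps$ and then $u/\eps^2$ are bounded in $E^3$, hence precompact in $C^1$. Dividing the equations \eqref{wave} by $\eps^2$ and $\eps$, we see that any limit points are the retarded solutions $h$ and $A$. This proves the convergence.

Use the two Maxwell equations and integrate by parts. Since $\phi$ is retarded and $A_0$ is advanced, there are no boundary terms, and the left hand side of \eqref{identity} equals
\[
\ha\int\bra d\phi,F_0\cet\,dv-\ha\int\bra d\phi,F_0\cet_g\,dv_g .
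\]
The derivative of $g\mapsto\bra F,F_0\cet_g\,dv_g$ at $\hg$ in the direction $h$ is $-\bra h,T(F,F_0)\cet\,dv$. This gives \eqref{identity}.
\end{proof}

\subsection{Comparison of the two data sets}
The next proposition is the only place where the perturbed Fermi coordinates occur.

\begin{prop}\label{compare}
Let $\mcj,\mcj_0$ be real test currents supported in a compact set $K_0\subset\Omega$. Then $F=F'$ and $F_0=F_0'$ in $\Omega$. Moreover, with $C$ independent of the currents,
\begin{multline}\label{error}
|Q(\mcj,\mcj_0)-Q'(\mcj,\mcj_0)|\le C\big(\|h\|_{C^1}+\|h'\|_{C^1}\big)\\
\times\big(\|A\|_{C^1(\supp\mcj_0)}\|\mcj_0\|_{C^0}+\|A_0'\|_{C^0(\supp\mcj)}\|\mcj\|_{C^1}\big).
\end{multline}
\end{prop}
\begin{proof}
\textbf{Step 1: two solutions with the same data.}
Solve \eqref{wave} with $J$ defined by $J\,dv_g=\eps\mcj\,dv$. For small $\eps$, local existence and Cauchy stability \cite{HKM, Cb} give a smooth retarded solution on $N$ which is $O(\eps)$ in every $C^k$. The definition of $J$ gives $\dive_gJ=0$. Applying $\delta_g$ to the second equation, we find that $g^{\alpha\beta}\nabla_\alpha\phi_\beta$ is a retarded solution of a homogeneous wave equation, so it vanishes. Thus $(g,\phi,J)$ is an admissible solution of \eqref{reduced}.

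Let $(g',\phi',J')$ be an admissible solution in $M'$ with the same data. The restriction of $J'$ to $V^{g'}$ has compact support. The rest of $J'$ is divergence free, has no spatial part and vanishes for $t\le0$, so it is zero.

\textbf{Step 2: the change of coordinates.}
The Fermi chart is obtained by solving ordinary differential equations. On compact subsets of $\widetilde V$, the map $g\mapsto\Phi_g$ is therefore bounded and continuous from a small ball of $C^2$ to $C^1$. By (W2) and $\Phi_{g'}^*J'=\Phi_g^*J$ we get $J'=O(\eps)$ uniformly. By \eqref{energy}, $u'\to0$ in $E^1$. Since $u'$ is bounded in $E^4$, also $u'\to0$ in $C^2$.

Choose a point $x_*\in\mu\cap\Omega$ at which both $t$ and $t'$ are smaller than their minima on $K_0$. Let $K\subset\Omega$ be a compact convex set with $K_0\cup\{x_*\}$ in its interior. For small $\eps$, the $C^3$ map $\Theta=\Phi_g\circ\Phi_{g'}^{-1}$ is defined on $K$ and tends to $\id$ in $C^1(K)$. It equals $\id$ near $x_*$, because both metrics are unperturbed up to that time. The equality of the data says that
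\begin{equation}\label{pull}
g'=\Theta^*g,\qquad d\phi'=\Theta^*d\phi,\qquad J'\,dv_{g'}=\eps\,\Theta^*(\mcj\,dv)\qquad\text{on }K,
\end{equation}
and $J'$ is supported in the interior of $K$. As an isometry, $\Theta$ satisfies
\begin{equation}\label{christoffel}
\p_\alpha\p_\beta\Theta^\nu=\Gamma(g')^\rho_{\alpha\beta}\,\p_\rho\Theta^\nu-\big(\Gamma(g)^\nu_{\rho\sigma}\circ\Theta\big)\,\p_\alpha\Theta^\rho\,\p_\beta\Theta^\sigma .
\end{equation}
The metrics are bounded in $C^2$, so $\Theta$ is bounded in $C^3(K)$. Hence $J'/\eps$ is bounded in $C^2$ and tends uniformly to $\mcj$, and Lemma \ref{cubic} applies in both space-times.

For $v=\Theta-\id$, equation \eqref{christoffel} gives
$|\p^2v|\le C(|v|+|\p v|+\|u\|_{C^1}+\|u'\|_{C^1})$. Gronwall's inequality along segments from $x_*$ yields
\begin{equation}\label{theta}
\limsup_{\eps\to0}\,\eps^{-2}\|\Theta-\id\|_{C^1(K)}\le C\big(\|h\|_{C^1}+\|h'\|_{C^1}\big),
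\end{equation}
where $C$ depends only on $K$ and the background metrics.

\textbf{Step 3: the limit.}
Dividing the second identity in \eqref{pull} by $\eps$ gives $F=F'$ on $K$. As $K$ may be enlarged, this holds in $\Omega$. Dividing \eqref{identity} by $\eps$ gives $\int A(\mcj_0)\,dv=\int A_0(\mcj)\,dv$, and likewise in $M'$. With \eqref{pair} it follows that
\[
\int A_0(\mcj)\,dv=\int A_0'(\mcj)\,dv
\]
for all test currents $\mcj$, that is, $F_0=F_0'$ in $\Omega$. Now subtract the two versions of \eqref{identity}. Using the last equality, \eqref{pair} and \eqref{pull}, we get
\[
\ha\eps^3(Q-Q')+o(\eps^3)=\int(\phi-\Theta^*\phi)(\mcj_0)\,dv+\eps\int A_0'\big(\Theta^*(\mcj\,dv)-\mcj\,dv\big).
\]
Divide by $\eps^3$. Since $\phi/\eps\to A$ in $C^1$, the estimate \eqref{error} follows from \eqref{theta}.
\end{proof}

%==================================%
\section{Electromagnetic Gaussian beams}\label{secbeam}
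An \emph{outgoing ray} is a null geodesic segment from a \emph{base point} in $\Omega$ to $\{t=T_0\}$. A \emph{returning ray} is a null geodesic segment from $\{t=0\}$ to a base point in $\Omega$. Each ray $\gamma$ in $M$ has a \emph{partner} $\gamma'$ in $M'$, the ray of the same kind with the same base point and the same tangent there.

Let $\la\to\infty$ be a parameter. An \emph{amplitude} is a smooth tensor field on $N$ with a fixed compact support and an expansion $a\sim\sum_{n\ge0}\la^{-n}a_n$ in $C^\infty$. A family is \emph{negligible}, written $\equiv0$, if it is $O(\la^{-n})$ in $C^k$ for all $n$ and $k$. By the energy estimates, retarded and advanced solutions for $\square$ and $\mcp$ with negligible sources are negligible. All families below grow at most polynomially in each $C^k$.

We use the classical Gaussian beams in the following form; see \cite{Ra, FO}, and \cite{GO} for vector bundles. Let $\gamma$ be a null geodesic crossing $N$. Let $\xi\ne0$ be a parallel covector field along $\gamma$ with $\xi^\sharp$ tangent to $\gamma$, of either time orientation, and let $\pi$ be a parallel two form along $\gamma$. Then there are a two form amplitude $a$, supported in an arbitrarily thin tube around $\gamma$, and a smooth complex phase $\psi$ on the tube, such that $\square(e^{i\la\psi}a)\equiv0$ and
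\begin{equation}\label{phase}
\psi=0,\quad d\psi=\xi\quad\text{on }\gamma,\qquad \im\psi\ge c\,\dist(\cdot,\gamma)^2,\quad c>0 .
\end{equation}
Distances refer to an auxiliary Riemannian metric. On $\gamma$, the leading term $a_0$ is a nowhere vanishing scalar multiple of $\pi$. The Taylor coefficients of $\psi$ and of the $a_n$ solve ordinary differential equations along $\gamma$, and a beam given near one point of $\gamma$ extends, modulo negligible terms, along all of $\gamma$. Since $\square+\nabla^\alpha\nabla_\alpha$ has order zero, this is just the scalar construction with covariant derivatives in the transport equations. Conjugate points are allowed.

To obtain conserved currents we use the beam as a Hertz potential.

\begin{lemma}\label{beam}
Let $\gamma$ be a ray, $q\in\gamma$ a point other than its base point, and $W\subset\Omega$ a neighborhood of the base point. Let $\xi,e\in T_q^*M$, where $\xi^\sharp\ne0$ is tangent to $\gamma$, $\bra e,e\cet=1$ and $\bra e,\xi\cet=0$. There is a complex test current supported in $W$ whose potential $A$, retarded if $\gamma$ is outgoing and advanced if $\gamma$ is returning, has the following properties.
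\begin{enumerate}
\item $A$ is negligible away from $\gamma$, and $dA\equiv e^{i\la\psi}f$, where $f$ is an amplitude and \eqref{phase} holds on $\supp f$.
\item $d\psi(q)=\xi$ and $f(q)=\xi\wedge e+O(\la^{-1})$.
\end{enumerate}
The potential of the same current in $M'$ has property (1) for the ray $\gamma'$.
\end{lemma}
\begin{proof}
Choose a covector $\nu$ at $q$ with $\bra\nu,\xi\cet=1$. Take a beam along the geodesic containing $\gamma$, with $d\psi(q)=\xi$ and $a_0(q)=\nu\wedge e$. Let $\chi$ be a smooth function on its tube which is zero near and behind the base point, rises to one in a short piece of the tube that lies in $W$ and does not reach $q$, and is one along the rest of $\gamma$. Put
\[
\Pi=\la^{-2}\chi e^{i\la\psi}a,\qquad \omega=\la^{-2}[\square,\chi](e^{i\la\psi}a),\qquad \mcj^\flat=\delta_{\hg}\omega .
\]
Then $\square\Pi\equiv\omega$, so $A\equiv\delta_{\hg}\Pi$. This gives (1). The leading term of $d\delta_{\hg}\Pi$ at $q$ is $\xi\wedge\iota_{\xi^\sharp}(\nu\wedge e)=\xi\wedge e$, which is (2). The short piece of the beam is also a piece of a beam in $M'$. Extending it along $\gamma'$ and cutting it off in the same way gives $\Pi'$ with $\square'\Pi'\equiv\omega$. This proves the last claim.
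\end{proof}

If $q\in\gamma\cap\Omega$, then $dA'(q)=dA(q)$ by Proposition \ref{compare}. This value is not negligible, so $q\in\gamma'$. By symmetry,
\begin{equation}\label{same}
\gamma\cap\Omega=\gamma'\cap\Omega\qquad\text{for every ray }\gamma .
\end{equation}

%==================================%
\section{Interaction of three beams}\label{secint}
Recall that two non-proportional null covectors have a non-zero inner product. Consequently three null covectors, no two of which are proportional, are linearly independent. The following lemma is the whole symbol calculation. In it and below, $\{j,k,l\}=\{1,2,3\}$.

\begin{lemma}\label{symbol}
Let $\xi_0,\dots,\xi_3$ be pairwise non-proportional real null covectors with sum zero, and let $e$ be a unit covector orthogonal to all of them. Put $m_j=\bra\xi_k,\xi_l\cet$ and $T_{ab}=T(\xi_a\wedge e,\xi_b\wedge e)$. Then
\[
\sum_{j=1}^3\frac{\bra T_{kl},T_{j0}\cet}{2m_j}=-2m_1m_2m_3\sum_{j=1}^3\frac1{m_j^2}\ne0 .
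\]
\end{lemma}
\begin{proof}
Squaring $\xi_j+\xi_0=-\xi_k-\xi_l$ gives $\bra\xi_j,\xi_0\cet=m_j$. Hence $m_1+m_2+m_3=-\bra\xi_0,\xi_0\cet=0$. By the definition of $T$,
\[
T_{ab}=\xi_a\otimes\xi_b+\xi_b\otimes\xi_a-\bra\xi_a,\xi_b\cet R,\qquad R=\hg-2e\otimes e .
\]
We have $\bra R,R\cet=4$ and $\bra R,\xi_a\otimes\xi_b\cet=\bra\xi_a,\xi_b\cet$, so
\[
\bra T_{kl},T_{j0}\cet=2(m_k^2+m_l^2)-2m_j^2-2m_j^2+4m_j^2=2m_j^2-4m_km_l .
\]
Divide by $2m_j$ and sum over $j$.
\end{proof}

\begin{prop}\label{meet}
Let $\gamma_1,\gamma_2$ be outgoing rays and $\gamma_0$ a returning ray. Suppose that the three rays have exactly one common point $q$, that $q$ is not a base point, and that no two of them are tangent at $q$. Then $\gamma_0',\gamma_1',\gamma_2'$ have a common point.
\end{prop}
\begin{proof}
\textbf{Step 1: the currents.}
The covectors $\xi_0,\xi_1,\xi_2$ of the three rays at $q$ span a Lorentzian hyperplane. Let $e$ be a unit normal to it. The null directions in the hyperplane form a circle. Choose a fourth one, $\xi_3$, so close to $\xi_1$ that its geodesic, followed backwards from $q$, enters $\Omega$. This gives an outgoing ray $\gamma_3$ with $q$ in its interior. The four covectors are linearly dependent and any three are independent. After multiplying them by non-zero real numbers we may therefore assume that $\xi_0+\dots+\xi_3=0$.

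The four geodesics are distinct, so any two meet in finitely many points of $N$. Moving the base points slightly towards $q$, we arrange that no ray contains the base point of another. This only shortens the partners, and by \eqref{same} they have the same property. In particular, in either space-time, no two of the outgoing rays are tangent anywhere.

Let $\mcj_0,\dots,\mcj_3$ be the currents of Lemma \ref{beam} for $(\gamma_a,q,\xi_a,e)$, $a=0,\dots,3$. We choose the support of each so small that it avoids the other three rays and their partners. Denote the potentials by $A_a$ and the fields by $F_a\equiv e^{i\la\psi_a}f_a$. By \eqref{defQ}, the coefficient of $c_1c_2c_3$ in $Q(\sum_jc_j\mcj_j,\mcj_0)$ is $2\mci$, where
\[
\mci=\sum_{j=1}^3\int_N\bra h_{kl},T(F_j,F_0)\cet\,dv
\]
and $h_{kl}$ is the retarded solution of
\[
\mcp h_{kl}=T(F_k,F_l)+\ha\big(A_k(\mcj_l)+A_l(\mcj_k)\big)\hg\equiv e^{i\la(\psi_k+\psi_l)}T(f_k,f_l).
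\]
By polarization, $\mci$ is a fixed linear combination of values of $Q$ at real test currents. Their first arguments are linear combinations of the real and imaginary parts of $\mcj_1,\mcj_2,\mcj_3$, and their second arguments are the real and imaginary parts of $\mcj_0$. For each of them the last factor in \eqref{error} is negligible, by the choice of the supports. Hence
\begin{equation}\label{equal}
\mci\equiv\mci'.
\end{equation}

\textbf{Step 2: the gravitational fields.}
This step applies in both space-times. Put $\varphi=\psi_k+\psi_l$. The source of $h_{kl}$ is negligible away from $\gamma_k\cap\gamma_l$. Near that set $\bra d\varphi,d\varphi\cet\ne0$, because the rays are not tangent. We cut the source off to such a neighborhood. Now
\[
\mcp(\la^{-2}e^{i\la\varphi}b)=e^{i\la\varphi}\big(\bra d\varphi,d\varphi\cet b+\la^{-1}Lb+\la^{-2}\mcp b\big)
\]
with a first order operator $L$. So we can solve for the terms of an amplitude $b=b_{kl}$ one after another, dividing by $\bra d\varphi,d\varphi\cet$ each time. The approximate solution vanishes near $t=0$, and therefore
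\[
h_{kl}\equiv\la^{-2}e^{i\la\varphi}b_{kl},\qquad
b_{kl}=\frac{T(f_k,f_l)}{2\bra d\psi_k,d\psi_l\cet}+O(\la^{-1})\quad\text{on }\gamma_k\cap\gamma_l .
\]
It follows that, for a scalar amplitude $w$,
\begin{equation}\label{osc}
\mci\equiv\la^{-2}\int e^{i\la\psi}w\,dv,\qquad \psi=\sum_{a=0}^3\psi_a,\qquad
\im\psi\ge c\sum_{a=0}^3\dist(\cdot,\gamma_a)^2\ \text{ on }\supp w .
\end{equation}

\textbf{Step 3: the limit.}
In $M$ the only common point of the rays is $q$. In coordinates centered at $q$ we have $\psi(0)=0$ and $d\psi(0)=0$. Also $\im\psi\ge c|x|^2$ near $0$, since $\gamma_0$ and $\gamma_1$ are not tangent. Substituting $x=\la^{-1/2}y$ and using dominated convergence, we find
\[
\lim_{\la\to\infty}\la^4\mci=w_0(q)\,|\det\hg(q)|^{1/2}\int_{\mbr^4}e^{\frac i2\psi''(0)y\cdot y}\,dy .
\]
The Gaussian integral is not zero, and the leading term $w_0(q)$ is the sum in Lemma \ref{symbol}. Thus $\mci$ is not negligible, and by \eqref{equal} neither is $\mci'$. By \eqref{osc} in $M'$, the four partners have a common point.
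\end{proof}

%==================================%
\section{Construction of the isometry}\label{secinv}
It remains to deduce Theorem \ref{main} from Proposition \ref{meet} and \eqref{same}. We use the following facts about globally hyperbolic space-times \cite[Chapters 10 and 14]{ON}. The relation $\ll$ is open and the relation $\le$ is closed. The set $J^\pm(q)$ is the closure of $I^\pm(q)$, and its interior is $I^\pm(q)$. Finally,
\begin{equation}\label{corner}
\text{a causal path from $x$ to a point $y\notin I^+(x)$ is an unbroken null geodesic.}
\end{equation}

\subsection{Observation sets}
Choose $-1<s_0<s_-$ and $s_+<s_1<1$. Take a ball $B_0\subset B$ around $0$ so small that the \emph{lines} $[s_0,s_1]\times\{z\}$, $z\in B_0$, are time-like and start outside $J^+(p_-)$ in both space-times. Let $U=(s_0,s_1)\times B_0$. For $q\in J^+(p_-)$ put
\[
\mco(q)=U\cap I^+(q),\qquad \mce(q)=U\cap\big(J^+(q)\setminus I^+(q)\big).
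\]
The set $\mce(q)$ is the boundary of $\mco(q)$ in $U$; it plays the role of the earliest light observation set of \cite{KLU}. Every point of $\mco(q)$ is preceded on its line by a point of $\mce(q)$. A null geodesic meets only a set of lines of measure zero, so it cannot contain $\mce(q)$ if $\mco(q)\ne\emptyset$.

\begin{lemma}\label{inj}
If $q,r\in J^+(p_-)$ and $\mco(q)=\mco(r)\ne\emptyset$, then $q=r$.
\end{lemma}
\begin{proof}
Write $\mce=\mce(q)=\mce(r)$ and take $y\in\mce\setminus\{q,r\}$. Let $\gamma$ be a maximal null geodesic running from $q$ to $y$. A point $y_1\in\gamma$ shortly before $y$ is also in $\mce\setminus\{r\}$. Go from $r$ to $y_1$ by a causal path, and on to $y$ along $\gamma$. By \eqref{corner} this path is unbroken, so $r\in\gamma$.

Suppose $q\ne r$, say $q<r$. For any $y_2\in\mce$, go from $q$ to $r$ along $\gamma$, and on to $y_2$ by a causal path. By \eqref{corner} again, $y_2\in\gamma$. Thus $\mce\subset\gamma$, which is impossible.
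\end{proof}

\subsection{First intersection points}
Let $\Omega_+$ be the open set of points of $\Omega$ which lie in $I^+(p_-)$ in both space-times. It contains $\mu((s_-,1))$. We say that two outgoing rays with base points in $\Omega_+$ \emph{mark} $q$ if neither contains the base point of the other and $q$ is their earliest common point. Such rays are nowhere tangent, and $q\in I^+(p_-)$.

\begin{lemma}\label{transfer}
If $\gamma_1,\gamma_2$ mark $q$ and $\mco(q)\ne\emptyset$, then $\gamma_1',\gamma_2'$ mark a point $q'$, and $\mco'(q')=\mco(q)$.
\end{lemma}
\begin{proof}
Let $z\in\mco(q)$ lie on a line which avoids $\gamma_1\cup\gamma_2$. Such points are dense in $\mco(q)$. Let $y\in\mce(q)$ precede $z$ on this line, and let $\gamma_0$ be a returning ray through $q$ with base point $y$. It is not tangent to $\gamma_1$ or $\gamma_2$ at $q$, since $y$ lies on neither.

The three rays have no common point before $q$. If they had one after $q$, we could follow $\gamma_1$ from $q$ to that point and then $\gamma_0$ to $y$, and \eqref{corner} would give $y\in\gamma_1$. So Proposition \ref{meet} applies, and the three partners have a common point $r'$.

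Let $q'$ be the earliest common point of $\gamma_1'$ and $\gamma_2'$. By \eqref{same} they mark $q'$, and $q'\le r'\le y\ll z$ in $M'$. Hence the closed set $J^+(q')$ contains $\mco(q)$. As $\mco(q)$ is open, $\mco(q)\subset\mco'(q')$. Exchanging the two space-times gives equality.
\end{proof}

For a future pointing null vector $\theta$ at $q\in D$ with $\exp_q(-\theta)\in\Omega_+$, let $\gamma(q,\theta)$ be the outgoing ray $s\mapsto\exp_q(s\theta)$, $s\ge-1$. Two such rays mark $q$ exactly when their parts before $q$ are disjoint.

\begin{lemma}\label{exist}
Every $q\in D$ is marked by some pair $\gamma(q,\theta_1),\gamma(q,\theta_2)$. The set of such triples $(q,\theta_1,\theta_2)$ is open.
\end{lemma}
\begin{proof}
For $s$ slightly larger than $s_-$ we have $\mu(s)\in I^-(q)$, whereas $p_+\notin J^-(q)$. Join these two points by a path in $\Omega_+\setminus\{q\}$. It contains a point $x\in J^-(q)\setminus I^-(q)$. Let $\gamma(q,\theta_1)$ lie on a null geodesic from $x$ to $q$, with base point shortly after $x$. No other null geodesic through $q$ meets this ray before $q$, for otherwise there would be a broken causal path from $x$ to $q$. So we can take for $\theta_2$ any null vector near $\theta_1$ and not proportional to it.

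Now perturb the triple. The two segments up to $q$ do not meet away from $q$, by compactness. Near $q$ they meet only at $q$, because the exponential map is injective near the zero section.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\textbf{Step 1: a bijection.}
Let $q\in D$, so that $p_+\in\mco(q)$. Lemmas \ref{exist} and \ref{transfer} give a point $q'\gg p_-$ of $M'$ with $\mco'(q')=\mco(q)$. In particular $q'\in D'$. By Lemma \ref{inj}, $q'$ does not depend on the rays chosen, and we put $\Psi(q)=q'$. The same construction from $D'$ to $D$ gives the inverse of $\Psi$. Whenever two rays mark $q$, their partners mark $\Psi(q)$. A point of $D\cap\Omega_+$ can be marked by rays which stay in $\Omega$ until they reach it. Therefore $\Psi=\id$ on the non-empty open set $D\cap\Omega_+$.

\textbf{Step 2: continuity.}
Let $q_n\to q$ in $D$. The closure of $D'$ is compact, so it suffices to show that every limit point $r$ of $\Psi(q_n)$ equals $\Psi(q)$. If $z\in\mco(q)$, then $z\in\mco(q_n)=\mco'(\Psi(q_n))$ for large $n$, and so $r\le z$. As $\mco(q)$ is open, $\mco(q)\subset\mco'(r)$. The opposite inclusion follows in the same way. Lemma \ref{inj} gives $r=\Psi(q)$.

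\textbf{Step 3: smoothness.}
By Lemma \ref{exist}, near any point of $D$ there are smooth null vector fields $\theta_1,\theta_2$ such that the rays $\gamma(q,\theta_j(q))$ mark $q$. Let $c_j(q,\tau)$ be the point of the $j$th partner at time $t'=\tau$. It depends smoothly on $(q,\tau)$. The continuous function $\tau(q)=t'(\Psi(q))$ solves $c_1(q,\tau)=c_2(q,\tau)$. There $\p_\tau c_1\ne\p_\tau c_2$, because the partners are not tangent. The implicit function theorem, applied to one coordinate of this equation, shows that $\tau$ is smooth. Hence $\Psi(q)=c_1(q,\tau(q))$ is smooth. By symmetry, $\Psi$ is a diffeomorphism.

\textbf{Step 4: conformality.}
Let $(q,\theta_1,\theta_2)$ be as in Lemma \ref{exist}, and let $\theta$ be a null vector at $q$ close to $\theta_1$. By the openness in that lemma, every point of $\gamma(q,\theta)$ near $q$ is marked by this same ray together with a second one. So $\Psi$ maps these points into the partner of $\gamma(q,\theta)$, and $d\Psi(\theta)$ is null. The quadratic form $\Psi^*\hg'$ thus vanishes on an open part of the light cone at $q$, and by analyticity on all of it. It is therefore a multiple of $\hg$, and the multiple is positive because the signatures agree. We write $\Psi^*\hg'=\sigma^{-2}\hg$ with $\sigma>0$ smooth.

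\textbf{Step 5: the conformal factor.}
The Ricci tensor of $\sigma^{-2}\hg$ equals $\ric(\hg)+2\sigma^{-1}\nabla^2\sigma$ plus a multiple of $\hg$. Both metrics are Ricci flat, so $\nabla^2\sigma=\rho\,\hg$ for some function $\rho$. Taking the divergence and using $\ric(\hg)=0$ gives $4\,d\rho=d\rho$. The set $D$ is connected, since each of its points is joined to $\mu\cap D$ by a time-like path in $D$. Hence $\rho$ is constant. By Step 1, $\sigma=1$ on an open set. Thus $\rho=0$, the one form $d\sigma$ is parallel and hence zero, and $\sigma=1$ on $D$. This proves $\Psi^*\hg'=\hg$. \qed

%==================================%
\begin{thebibliography}{99}
\bibitem{BBG} B. M. Barker, M. S. Bhatia, S. N. Gupta. \emph{Gravitational scattering of light by light.} Phys. Rev. 158 (1967).
\bibitem{BEM} G. Brodin, D. Eriksson, M. Marklund. \emph{Graviton mediated photon-photon scattering in general relativity.} Phys. Rev. D 74 (2006). arXiv:gr-qc/0610025.
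\bibitem{CLOP} X. Chen, M. Lassas, L. Oksanen, G. P. Paternain. \emph{Detection of Hermitian connections in wave equations with cubic non-linearity.} J. Eur. Math. Soc. 24 (2022).
\bibitem{Cb} Y. Choquet-Bruhat. \emph{General relativity and the Einstein equations.} Oxford University Press, 2009.
\bibitem{EH} N. Engelhardt, G. T. Horowitz. \emph{Towards a reconstruction of general bulk metrics.} Class. Quantum Grav. 34 (2017). arXiv:1605.01070.
\bibitem{FLO} A. Feizmohammadi, M. Lassas, L. Oksanen. \emph{Inverse problems for non-linear hyperbolic equations with disjoint sources and receivers.} Forum Math. Pi 9 (2021). arXiv:2006.12158.
\bibitem{FO} A. Feizmohammadi, L. Oksanen. \emph{Recovery of zeroth order coefficients in non-linear wave equations.} J. Inst. Math. Jussieu 21 (2022).
\bibitem{GO} S. Gomes, L. Oksanen. \emph{The Lorentzian Calder\'on problem on vector bundles.} arXiv:2512.19601.
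\bibitem{HU} P. Hintz, G. Uhlmann. \emph{Reconstruction of Lorentzian manifolds from boundary light observation sets.} Int. Math. Res. Not. (2019). arXiv:1705.01215.
\bibitem{HKM} T. Hughes, T. Kato, J. Marsden. \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity.} Arch. Rational Mech. Anal. 63 (1977).
\bibitem{KLOU} Y. Kurylev, M. Lassas, L. Oksanen, G. Uhlmann. \emph{Inverse problem for Einstein-scalar field equations.} Duke Math. J. 171 (2022). arXiv:1406.4776.
\bibitem{KLU} Y. Kurylev, M. Lassas, G. Uhlmann. \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.} Invent. Math. 212 (2018). arXiv:1405.3386.
\bibitem{LUW} M. Lassas, G. Uhlmann, Y. Wang. \emph{Determination of vacuum space-times from the Einstein-Maxwell equations.} arXiv:1703.10704.
\bibitem{ON} B. O'Neill. \emph{Semi-Riemannian geometry with applications to relativity.} Academic Press, 1983.
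\bibitem{Ra} J. Ralston. \emph{Gaussian beams and the propagation of singularities.} In: Studies in partial differential equations, MAA Stud. Math. 23, 1982.
\bibitem{UW} G. Uhlmann, Y. Wang. \emph{Determination of space-time structures from gravitational perturbations.} Comm. Pure Appl. Math. 73 (2020). arXiv:1806.06461.
\end{thebibliography}

\end{document}
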